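\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Md}{Mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{per}
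\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title[Localisation without rigidity]{From triangulated categories to module categories via localisation, without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buan and Marsh proved that, for a rigid object $T$ of a Hom-finite triangulated category $\C$, the functor $\Hom(T,-)$ identifies $\md\End(T)$ with a Gabriel--Zisman localisation of $\C$. We remove the rigidity hypothesis and give necessary and sufficient conditions for this conclusion, for an arbitrary object and for an arbitrary contravariantly finite subcategory. For an object of a Hom-finite category over an algebraically closed field there are three independent conditions: the functor is dense, the bimodule $\Ext^1(T,T)$ is a direct sum of bimodules $U\otimes_kV$, and one explicit morphism satisfies a lifting condition. For a compact object of a category with coproducts, the lifting condition can be omitted.
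\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a triangulated category with suspension $\Sigma$, and let $H\colon\C\to\A$ be a homological functor to an abelian category. Let $\W$ be the class of morphisms inverted by $H$, and let $\cL=\C[\W^{-1}]$ be the Gabriel--Zisman localisation, formed in a larger universe if necessary. There is an induced functor
\[
G\colon \cL\longrightarrow\A .
\]
We say that \emph{$H$ is a localisation} if $G$ is an equivalence. We call a functor \emph{dense} if it is essentially surjective.

\subsection{Previous results}
Buan and Marsh \cite{BM1} proved that $H=\C(T,-)\colon\C\to\md\End(T)$ is a localisation if $\C$ is Hom-finite and Krull--Schmidt and $T$ is \emph{rigid}, that is, $\C(T,\Sigma T)=0$. In \cite{BM2} they described this localisation by a calculus of fractions in $\C/\Ker H$. Beligiannis \cite[Theorem A]{Be} extended that result to contravariantly finite rigid subcategories, without assuming Hom-finiteness. Palu \cite{Pa} gave a homotopical interpretation.

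Ogawa extended the theorem to hearts of cotorsion pairs \cite{O1}. He then showed \cite{O2} that the localisation of $\C$ with respect to a functorially finite subcategory $\N$, closed under extensions and summands, is abelian provided that every object of $\C$ is the cone of a morphism in $\N$. Mochizuki, Nakaoka and Ogawa \cite{MNO} realise extended hearts of $n$-cotorsion pairs as localisations. Ogawa's theorem applies to many homological functors, but for the functor $\C(T,-)$ its hypothesis forces $T$ to be rigid (Remark~\ref{ogawa}).

For $T$ not necessarily rigid, Grimeland and Jacobsen \cite{GJ} determined when $\C(T,-)$ is full and dense. This is a different property. The functor need not be full when $T$ is rigid \cite{Be}, and it can be full and dense without being a localisation (Example~\ref{ex2}).

In this paper we determine exactly when $\C(T,-)$ is a localisation. To our knowledge, no such criterion was known.

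\subsection{The setting}
Throughout, $\T\subseteq\C$ is a full additive subcategory such that:
\begin{itemize}
\item[(P1)] for $T'\in\T$, the object $HT'$ is projective, and $\C(T',Y)\to\A(HT',HY)$ is bijective for all $Y\in\C$;
\item[(P2)] every object of $\A$ is a quotient of some $HT'$ with $T'\in\T$.
\end{itemize}
These hold in the following standard situations. Modules are right modules unless stated otherwise.
\begin{itemize}
\item[(a)] $\C$ is Hom-finite and Krull--Schmidt over a field $k$, $T$ is any object, $\T=\add T$, $\Lambda=\End(T)$, and $H=\C(T,-)\colon\C\to\md\Lambda$.
\item[(b)] $\T$ is any contravariantly finite additive subcategory, $\A=\md\T$ is the category of finitely presented functors, and $HY=\C(-,Y)|_\T$.
\item[(c)] $\C$ has coproducts, $T$ is any compact object, $\T$ consists of the coproducts of copies of $T$, $\Lambda=\End(T)$, and $H=\C(T,-)\colon\C\to\Md\Lambda$.
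\end{itemize}
In (a) and (c) we write
\[
B=\Ext^1(T,T)=\C(T,\Sigma T).
\]
This is a $\Lambda$-bimodule via $\lambda b\mu=\Sigma\lambda\circ b\circ\mu$.

For $Y\in\C$, choose $p\colon T'\to Y$ with $T'\in\T$ and $Hp$ an epimorphism, and put
\[
J(Y)=\im (H\Sigma p)\subseteq H\Sigma Y .
\]
By (P1), every morphism from $\T$ to $Y$ factors through $p$. Hence $J$ is a well-defined subfunctor of $H\Sigma$, and $J=H\Sigma$ on $\T$. In (a), $J(Y)$ consists of the morphisms $T\to\Sigma Y$ that factor through $\add\Sigma T$. \emph{Rigidity means that $J=0$.}

For a morphism $f\colon T_1\to T_0$ in $\T$, put $K_f=\Ker J(f)$. We consider a condition on the image of $J(f)$ and a condition on its kernel:
\begin{itemize}
\item[(I)] The image of $J(f)$ is a direct summand of $J(T_0)$.
\item[(K)] There is a morphism $t\colon T_1\to Y$ in $\C$ such that $J(t)$ restricts to an isomorphism $K_f\to J(Y)$.
\end{itemize}
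Condition (K) holds if $J(f)$ is a monomorphism (take $Y=0$) or is zero (take $t=1$).

A morphism $\alpha$ in $\A$ is \emph{split} if $\alpha=\alpha\sigma\alpha$ for some $\sigma$, or equivalently if its kernel and image are direct summands. Thus (I) and (K) together imply that $J(f)$ is split.

\subsection{New results}

\begin{mainthm}\label{A}
The functor $H$ is a localisation if and only if it is dense and every morphism in $\T$ satisfies \textup{(I)} and \textup{(K)}. Without density, these two conditions still imply that $G$ is fully faithful.
\end{mainthm}

In the setting of Buan and Marsh, the infinitely many conditions (I) and (K) reduce to two. Following \cite{MMZ}, a finite-dimensional bimodule is \emph{$k$-split} if it is isomorphic to $\bigoplus_iU_i\otimes_kV_i$, with left modules $U_i$ and right modules $V_i$.

\begin{mainthm}\label{B}
In situation \textup{(a)}, let $k$ be algebraically closed. Let $f_B$ be a morphism in $\add T$ such that $Hf_B$ is a minimal projective presentation of the right module $B$. Then $\C(T,-)\colon\C\to\md\Lambda$ is a localisation if and only if
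\begin{itemize}
\item[(i)] it is dense,
\item[(ii)] the bimodule $B=\Ext^1(T,T)$ is $k$-split, and
\item[(iii)] the single morphism $f_B$ satisfies \textup{(K)}.
\end{itemize}
None of these conditions follows from the other two. The criterion holds over an arbitrary field if \textup{(ii)} is replaced by condition \textup{(2)} of Proposition~\ref{bimod}.
\end{mainthm}

Condition (iii) is automatic if $B$ is projective as a right module or semisimple as a left module (Corollary~\ref{auto}). In the presence of coproducts it is not needed.

\begin{mainthm}\label{Cthm}
In situation \textup{(c)}, the functor $\C(T,-)\colon\C\to\Md\Lambda$ is a localisation if and only if it is dense and $\alpha\otimes_\Lambda B$ is split for every homomorphism $\alpha$ of free $\Lambda$-modules. If $\C$ is linear over an algebraically closed field $k$, and $\Lambda$ and $B$ are finite-dimensional, the second condition holds if and only if $B$ is $k$-split.
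\end{mainthm}

For the following two families, the answer depends on the bimodule alone.

\begin{mainthm}\label{D}
Let $k$ be algebraically closed.
\begin{enumerate}
\item Let $R$ be a $\mathbb Z$-graded $k$-algebra with $R^0$ and $R^1$ finite-dimensional, viewed as a dg algebra with zero differential. Then $H^0\colon D(R)\to\Md R^0$ is a localisation if and only if the $R^0$-bimodule $R^1$ is $k$-split.
\item Let $\Gamma=\Lambda\oplus\fa$ be a finite-dimensional algebra, where $\Lambda$ is a subalgebra and $\fa$ is an ideal. Then $\Hom(\Gamma/\fa,-)\colon D^b(\md\Gamma)\to\md\Lambda$ is a localisation if and only if the $\Lambda$-bimodule $\Hom_\Lambda(\fa/\fa^2,\Lambda)$ is $k$-split.
\end{enumerate}
\end{mainthm}

The condition in (2) holds whenever $\Gamma$ is a quadratic monomial algebra and $\fa$ is generated by arrows. This gives many non-rigid examples (Example~\ref{monomial}).

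\section{Preliminaries}

We use the same letter for a morphism of $\C$ and its image in $\cL$. The class $\W$ contains the identities and is closed under finite direct sums. For any such class, $\cL$ is additive and $\C\to\cL$ preserves finite direct sums; see \cite[Proposition 2.1.8]{Ma} and \cite[\S2.3]{Zh}. Hence an additive functor on $\C$ that inverts $\W$ induces an additive functor on $\cL$. Natural transformations between such functors also descend to $\cL$.

The matrix identities in the next proof come from Cohn's theory of universal localisation; see \cite[Chapter 7]{Co} and \cite[Chapter 4]{Sch}.

\begin{lemma}\label{normal}
Every morphism of $\cL$ has the form $as^{-1}b$, with $a,b$ in $\C$ and $s\in\W$. The functor $G$ reflects isomorphisms.
\end{lemma}

\begin{proof}
The morphisms of this form include those of $\C$ and the inverses of those in $\W$. They are closed under composition, because
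\[
(as^{-1}b)(a's'^{-1}b')=\mat{a&0}\mat{s&-ba'\\0&s'}^{-1}\mat{0\\b'}
\]
and the square matrix belongs to $\W$. This proves the first assertion.

For $\varphi=as^{-1}b$ we have
\begin{equation}\label{schur}
\mat{s&b\\a&0}=\mat{1&0\\as^{-1}&1}\mat{s&0\\0&-\varphi}\mat{1&s^{-1}b\\0&1}.
\end{equation}
The left side is a morphism of $\C$. If $G\varphi$ is invertible, it belongs to $\W$ and so is invertible in $\cL$. Then $\varphi$ is invertible by \eqref{schur}.
\end{proof}

For a morphism $f$ in $\T$, put $M_f=\Coker Hf$. By (P1) and (P2), every object of $\A$ is isomorphic to some $M_f$. We fix a triangle
\[
T_1\xrightarrow{f}T_0\xrightarrow{g}X\xrightarrow{\delta}\Sigma T_1 .
\]
It gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow M_f\xrightarrow{\ \iota\ }HX\xrightarrow{H\delta}K_f\longrightarrow0 .
\end{equation}

\begin{lemma}\label{cone}
Let $Y\in\C$.
\begin{enumerate}
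\item The sequence
\[
\C(\Sigma T_0,Y)\xrightarrow{(\Sigma f)^*}\C(\Sigma T_1,Y)\xrightarrow{\delta^*}\C(X,Y)\longrightarrow\A(M_f,HY)\longrightarrow0
\]
is exact, where the third map is $a\mapsto H(a)\iota$.
\item If $\varphi\in\cL(X,Y)$ and $G(\varphi)\iota=0$, then $\varphi$ factors through $\delta$ in $\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (P1), $\A(M_f,HY)$ is the kernel of $\C(T_0,Y)\to\C(T_1,Y)$. Now apply $\C(-,Y)$ to the triangle.

(2) Write $\varphi=as^{-1}b$ with $b\colon X\to V$, $s\colon U\to V$ and $a\colon U\to Y$. By (1) there is $c\in\C(X,U)$ with $H(c)\iota=H(s)^{-1}H(b)\iota$. Then $H(b-sc)\iota=0$ and $H(ac)\iota=G(\varphi)\iota=0$. By (1), both $b-sc$ and $ac$ factor through $\delta$ in $\C$. Hence $\varphi=ac+as^{-1}(b-sc)$ factors through $\delta$ in $\cL$.
\end{proof}

\begin{lemma}\label{Kforms}
For a morphism $f\colon T_1\to T_0$ in $\T$, condition \textup{(K)} is equivalent to:
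\begin{itemize}
\item[(K$'$)] There are morphisms $u\colon\Sigma T_1\to V$ and $v\colon U\to V$ in $\C$ such that $(Hu|_{K_f},Hv)\colon K_f\oplus HU\to HV$ is an isomorphism.
\end{itemize}
Both conditions hold if there is $\varphi\in\cL(\Sigma T_1,Z)$ such that $G\varphi$ restricts to an isomorphism $K_f\to HZ$.
\end{lemma}

\begin{proof}
Let $t\colon T_1\to Y$ be as in (K). Choose $p\colon T'\to Y$ with $T'\in\T$ and $Hp$ epic, and write $t=pt'$. Form a triangle
\[
U\xrightarrow{v}\Sigma T'\xrightarrow{\Sigma p}\Sigma Y\longrightarrow\Sigma U .
\]
Since $Hp$ is epic, the sequence $0\to HU\to H\Sigma T'\to J(Y)\to0$ is exact. Put $u=\Sigma t'$. The composite $K_f\to H\Sigma T'\to J(Y)$ is the restriction of $J(t)$, which is an isomorphism. This gives (K$'$).

Conversely, let $u,v$ be as in (K$'$). Form a triangle
\[
U\xrightarrow{v}V\xrightarrow{c}\Sigma Y\longrightarrow\Sigma U
\]
and define $t\colon T_1\to Y$ by $\Sigma t=cu$. Since $\Ker Hc=\im Hv$, the morphism $H\Sigma t$ maps $K_f$ isomorphically onto $\im Hc$. In particular $\im Hc\subseteq J(Y)$. Since $Hv$ is monic, $H\Sigma^{-1}c$ is epic. By (P1), every morphism from $\T$ to $Y$ therefore factors through $\Sigma^{-1}c$, so $J(Y)\subseteq\im Hc$. This proves (K).

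Finally, write the given $\varphi$ as $as^{-1}b$, with $s\colon U\to V_0$. Put $V=V_0\oplus Z$, $u=\binom b0$ and $v=\binom sa$. The factorisation \eqref{schur}, applied in $\A$, shows that
\[
\mat{Hs&Hb|_{K_f}\\Ha&0}\colon HU\oplus K_f\longrightarrow HV_0\oplus HZ
\]
is invertible. This is (K$'$).
\end{proof}

\section{Proof of Theorem~\ref{A}}

\subsection{Necessity}
We use the fact that the functors inverting $\W$ are closed under extensions. The same fact underlies the vanishing of $\operatorname{Tor}_1$ for universal localisations of rings \cite[Chapter 4]{Sch}.

\begin{proposition}\label{nec}
If $G$ is an equivalence, then every morphism $f$ in $\T$ satisfies \textup{(I)} and \textup{(K)}.
\end{proposition}

\begin{proof}
Define additive functors from $\C$ to abelian groups by
\begin{align*}
\Phi(Y)&=\A(M_f,HY),\\
\Omega(Y)&=\Coker\bigl(\C(\Sigma T_0,Y)\to\C(\Sigma T_1,Y)\bigr),\\
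\Psi(Y)&=\Coker\bigl(\A(H\Sigma T_0,HY)\to\A(H\Sigma T_1,HY)\bigr),
\end{align*}
where the maps are induced by $\Sigma f$. Lemma~\ref{cone}(1) gives an exact sequence
\[
0\longrightarrow\Omega\xrightarrow{\delta^*}\C(X,-)\longrightarrow\Phi\longrightarrow0 .
\]
The functor $H$ induces a natural transformation $\eta\colon\Omega\to\Psi$. Push out along $\eta$ to obtain
\begin{equation}\label{push}
0\longrightarrow\Psi\longrightarrow\Theta\longrightarrow\Phi\longrightarrow0 .
\end{equation}
The functors $\Phi$ and $\Psi$ invert $\W$. By the five lemma, so does $\Theta$. Thus \eqref{push} is an exact sequence of additive functors on $\cL$. As $G$ is an equivalence, $\Phi=\A(M_f,G-)$ is representable on $\cL$. By Yoneda's lemma, \eqref{push} splits.

Consequently $\eta=\xi\circ\delta^*$ for a natural transformation $\xi\colon\C(X,-)\to\Psi$. Let $\rho\colon H\Sigma T_1\to HX$ represent $\xi(1_X)\in\Psi(X)$. By naturality, $\xi(\delta)$ is represented by $H(\delta)\rho$. Evaluating $\eta=\xi\circ\delta^*$ on the class of $1_{\Sigma T_1}$ gives
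\[
1_{H\Sigma T_1}=H(\delta)\rho+\sigma J(f)
\]
for some $\sigma\colon H\Sigma T_0\to H\Sigma T_1$. Since $J(f)H(\delta)=0$, we get $J(f)=J(f)\sigma J(f)$. So $J(f)$ is split, and (I) holds.

In particular there is a retraction $H\Sigma T_1\to K_f$. Since $G$ is dense, $K_f\cong HZ$ for some $Z$. Since $G$ is full, the resulting morphism $H\Sigma T_1\to HZ$ lifts to $\cL$. Lemma~\ref{Kforms} gives (K).
\end{proof}

\subsection{Sufficiency}
We say that a morphism $f$ in $\T$ \emph{presents} $Z\in\C$ if $M_f\cong HZ$. In that case we identify $M_f$ with $HZ$. By Lemma~\ref{cone}(1) we can then fix
\[
q\in\C(X,Z)\qquad\text{with}\qquad H(q)\iota=1 .
\]

\begin{proposition}\label{full}
If $Z$ is presented by a morphism $f$ satisfying \textup{(K)}, then $G\colon\cL(Z,Y)\to\A(HZ,HY)$ is surjective for every $Y$.
\end{proposition}

\begin{proof}
Take $u,v$ as in (K$'$), and put
\[
w=\mat{q&0\\u\delta&v}\colon X\oplus U\longrightarrow Z\oplus V .
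\]
The morphism $Hw$ maps the subobject $\iota M_f$ isomorphically onto $HZ$. By \eqref{ses}, the induced morphism of quotients is the isomorphism $K_f\oplus HU\to HV$. Hence $w\in\W$.

Let $j\in\cL(Z,X)$ be the corresponding component of $w^{-1}$. Since $H(w)\binom{\iota}{0}=\binom10$, we have $Gj=\iota$. By Lemma~\ref{cone}(1), every morphism $HZ\to HY$ has the form $H(a)\iota=G(aj)$ with $a\in\C(X,Y)$.
\end{proof}

\begin{proposition}\label{faithful}
Suppose that $G$ is full. If $Z$ is presented by a morphism $f$ with $J(f)$ split, then $G\colon\cL(Z,Y)\to\A(HZ,HY)$ is injective for every $Y$.
\end{proposition}

\begin{proof}
Choose $j\in\cL(Z,X)$ with $Gj=\iota$. Then $G(qj)=1$, so $qj$ is invertible by Lemma~\ref{normal}. Replacing $j$ by $j(qj)^{-1}$, we may assume that $qj=1$. Put
\[
\gamma=\delta j\in\cL(Z,\Sigma T_1).
\]
Then $G\gamma=0$ and $(\Sigma f)\gamma=0$.

Let $\varphi\in\cL(Z,Y)$ satisfy $G\varphi=0$. By Lemma~\ref{cone}(2), $\varphi q=\chi\delta$ for some $\chi\in\cL(\Sigma T_1,Y)$. Composing with $j$, and separately applying $G$, we find that
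\begin{equation}\label{gen}
\varphi=\chi\gamma\qquad\text{and}\qquad G(\chi)|_{K_f}=0 .
\end{equation}
It therefore suffices to prove that $\gamma=0$.

Apply \eqref{gen} to $\varphi=\gamma$. We obtain $\chi\in\cL(\Sigma T_1,\Sigma T_1)$ with $\gamma=\chi\gamma$ and $G(\chi)|_{K_f}=0$. Choose $\sigma$ with $J(f)=J(f)\sigma J(f)$. The image of $1-\sigma J(f)$ lies in $K_f$, so $G(\chi)=G(\chi)\sigma J(f)$. By fullness there is $\chi'\in\cL(\Sigma T_0,\Sigma T_1)$ with $G\chi'=G(\chi)\sigma$.

The endomorphism $\nu=\chi-\chi'\circ\Sigma f$ satisfies $G\nu=0$ and $(1-\nu)\gamma=0$. By Lemma~\ref{normal}, $1-\nu$ is invertible. Hence $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The functor $G$ is dense if and only if $H$ is. Proposition~\ref{nec} gives the necessity of (I) and (K). Conversely, every object of $\C$ is presented by some $f$. So if (I) and (K) always hold, then $G$ is full by Proposition~\ref{full} and faithful by Proposition~\ref{faithful}.
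\end{proof}

The rigid case is contained in the following consequence.

\begin{corollary}
Suppose that every object of $\A$ is isomorphic to $M_f$ for some $f$ such that $J(f)$ is a split monomorphism. Then $H$ is a localisation. In particular, this holds if $\T$ is rigid.
\end{corollary}

\begin{proof}
For such $f$ we have $K_f=0$. So (K) holds, and $M_f\cong HX$ by \eqref{ses}. Thus $H$ is dense, and Propositions~\ref{full} and~\ref{faithful} apply.
\end{proof}

\begin{remark}\label{ogawa}
Suppose, as in \cite{O2}, that $H$ annihilates a subcategory $\N$ such that every object of $\C$ is the cone of a morphism in $\N$. For $T'\in\T$ there is then a triangle $T'\to N_1\to N_0\to\Sigma T'$ with $N_0,N_1\in\N$. Its first morphism vanishes by (P1). So $\Sigma T'$ is a summand of $N_0$, and $H\Sigma T'=0$. Hence $\T$ is rigid, and none of the non-rigid localisations in this paper arises in that way.
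\end{remark}

\section{The Hom-finite case}

The next result is a variant of the characterisations of $k$-split bimodules in \cite[Theorem 1]{MMZ}. We give a direct proof. Its last step is the usual averaging argument for separable algebras.

\begin{proposition}\label{bimod}
Let $\Lambda$ be a finite-dimensional algebra over a field $k$, and let $B$ be a finite-dimensional bimodule on which $k$ acts centrally. Put $E=\End(B_\Lambda)$, and regard $E$ as a left $\Lambda$-module via the left action $\ell\colon\Lambda\to E$. The following are equivalent.
\begin{enumerate}
\item For every $m\times n$ matrix over $\Lambda$, the induced homomorphism of right modules $B^n\to B^m$ is split.
\item The projection $E\to E/\rad E$ has a left $\Lambda$-linear section.
\end{enumerate}
These conditions hold if $B$ is $k$-split. The converse is true if $k$ is algebraically closed.
\end{proposition}

\begin{proof}
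A bar denotes reduction modulo $\rad E$. Homomorphisms $B^n\to B^m$ are matrices over $E$. So (1) says that every matrix $F$ with entries in $\ell(\Lambda)$ satisfies $F=F\sigma F$ for some matrix $\sigma$ over $E$.

(1)$\Rightarrow$(2). Present the left $\Lambda$-module $\bar E$ by a column of generators $\bar x\in\bar E^n$ and finitely many relations $f\bar x=0$, where $f$ is a matrix over $\Lambda$. Put $F=\ell(f)$, choose $\sigma$ with $F=F\sigma F$, and lift $\bar x$ to $x\in E^n$. Then $x'=(1-\sigma F)x$ also lifts $\bar x$, and $Fx'=0$. Hence $\bar x_i\mapsto x_i'$ defines a section.

(2)$\Rightarrow$(1). Let $F$ have entries in $\ell(\Lambda)$. As $\bar E$ is semisimple, there is $\sigma$ over $E$ with $\bar F\bar\sigma\bar F=\bar F$. Apply the section to each entry of $1-\bar\sigma\bar F$. This gives a matrix $\pi$ with $F\pi=0$ and $\bar\pi=1-\bar\sigma\bar F$.

The matrix $\theta=\pi+\sigma F$ is invertible because $\bar\theta=1$, and $F\theta=F\sigma F$. So $F\sigma$ maps $\im F\subseteq B^m$ onto itself. By finite-dimensionality it restricts to an automorphism of $\im F$; let $\tau$ be the inverse. Then $\tau F\sigma$ is a retraction of $B^m$ onto $\im F$, and $\sigma\tau$ is a section of $B^n\to\im F$. Hence $F$ is split.

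If $B=\bigoplus U_i\otimes_kV_i$, then a matrix over $\Lambda$ acts as a direct sum of maps $\beta_i\otimes1_{V_i}$, with $\beta_i$ a linear map of vector spaces. These maps are split, so (1) holds.

Finally, assume (2), with $k$ algebraically closed. As a right module, $B=\bigoplus U_i\otimes_kV_i$, where the $V_i$ are pairwise non-isomorphic indecomposables and the $U_i$ are nonzero vector spaces. Then $E=S\oplus\rad E$, where $S=\prod\End_k(U_i)$. Let $\ell_0\colon\Lambda\to S$ be the algebra homomorphism obtained by composing $\ell$ with the projection. By (2) there is a linear map $c\colon S\to E$ with
\[
c(x)\equiv x\pmod{\rad E},\qquad c(\ell_0(\lambda)x)=\ell(\lambda)c(x).
\]
Let $e^i_{ab}$ be matrix units for $S$, and put $z=\sum_{i,a}c(e^i_{a1})e^i_{1a}$. Then $\bar z=1$, so $z$ is invertible. For $x\in S$ we have
\[
\sum_{i,a} xe^i_{a1}\otimes e^i_{1a}=\sum_{i,a} e^i_{a1}\otimes e^i_{1a}x .
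\]
Therefore $\ell(\lambda)z=z\ell_0(\lambda)$ for all $\lambda$. Make each $U_i$ a left $\Lambda$-module through $\ell_0$. Then $z\colon\bigoplus U_i\otimes_kV_i\to B$ is an isomorphism of bimodules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $f\colon T^n\to T^m$, the morphism $J(f)$ is the map $B^n\to B^m$ given by the matrix of $f$. Every morphism in $\add T$ is a direct summand of such an $f$, and direct summands of split morphisms are split. By Proposition~\ref{bimod}, condition (ii), or its replacement over an arbitrary field, therefore says exactly that $J(f)$ is split for every $f$ in $\add T$. The necessity of (i)--(iii) now follows from Theorem~\ref{A}.

Assume (i)--(iii). Then (I) holds for all $f$. Since $f_B$ presents $\Sigma T$, Proposition~\ref{full} shows that
\begin{equation}\label{onto}
\cL(\Sigma T_1,Z)\longrightarrow\Hom_\Lambda(H\Sigma T_1,HZ)
\end{equation}
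is surjective for $T_1=T$ and all $Z$. By additivity it is surjective for all $T_1\in\add T$.

Let $f\colon T_1\to T_0$ be any morphism in $\add T$. By (ii) there is a retraction $H\Sigma T_1\to K_f$, and by (i) we have $K_f\cong HZ$ for some $Z$. The retraction lifts to $\cL$ by \eqref{onto}, so $f$ satisfies (K) by Lemma~\ref{Kforms}. Theorem~\ref{A} now shows that $H$ is a localisation.

The independence of the three conditions is proved in Section~\ref{indep}.
\end{proof}

\begin{corollary}\label{auto}
Consider situation \textup{(a)}.
\begin{enumerate}
\item If $(\rad\Lambda)B=0$, then $G$ is fully faithful. So $H$ is a localisation if and only if it is dense.
\item If $k$ is algebraically closed and $B$ is projective as a right module, then $H$ is a localisation if and only if it is dense and $B$ is $k$-split.
\end{enumerate}
In both cases $f_B$ satisfies \textup{(K)}.
\end{corollary}

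\begin{proof}
(1) If $Hf$ is a minimal projective presentation, then $f$ is a radical morphism, so $J(f)=0$. Hence $f$ satisfies (K), and Propositions~\ref{full} and~\ref{faithful} apply to every object.

(2) The source of $f_B$ is zero, so $f_B$ satisfies (K). Apply Theorem~\ref{B}.
\end{proof}

\section{Categories with coproducts}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
As $T$ is compact, $H$ preserves coproducts and identifies $\T$ with the category of free modules. For $T'\in\T$, the natural map
\[
HT'\otimes_\Lambda B\longrightarrow H\Sigma T',\qquad x\otimes b\longmapsto\Sigma x\circ b,
\]
is an isomorphism. So $J(f)\cong Hf\otimes_\Lambda B$. By Theorem~\ref{A}, the first assertion follows once we show that, if every $J(f)$ is split, then every $f$ satisfies (K$'$). We use a form of the Eilenberg swindle.

Starting from $f_0=f$, choose morphisms $f_n\colon T_1^{(n)}\to T_0^{(n)}$ in $\T$ recursively, as follows. Put $N_n=H\Sigma T_1^{(n)}$ and $K_n=K_{f_n}$. Choose a decomposition
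\[
N_n=K_n\oplus M_{n+1},
\]
and then choose $f_{n+1}$ with $M_{f_{n+1}}\cong M_{n+1}$. Let $X_n,\delta_n,\iota_n$ be the data attached to $f_n$ in \eqref{ses}. For $n\ge1$, Lemma~\ref{cone}(1) gives $a_n\colon X_n\to\Sigma T_1^{(n-1)}$ such that $H(a_n)\iota_n$ is an isomorphism onto $M_n$. Put
\[
U=\coprod_{n\ge1}X_n,\qquad V=\coprod_{n\ge0}\Sigma T_1^{(n)} .
\]
Let $u\colon\Sigma T_1^{(0)}\to V$ be the inclusion. Let $v\colon U\to V$ have components $a_n$ and $\delta_n$ on $X_n$, and all other components zero.

The map $K_0\oplus HU\to HV$ respects the exhaustive filtrations
\[
F_n=K_0\oplus HX_1\oplus\dots\oplus HX_n,\qquad
F_n'=N_0\oplus\dots\oplus N_{n-1}\oplus K_n .
\]
It is the identity on $F_0=K_0=F_0'$. For $n\geq 1$, the map $F_n/F_{n-1}\to F_n'/F_{n-1}'$ is
\[
HX_n\longrightarrow (N_{n-1}/K_{n-1})\oplus K_n ,
\]
with components induced by $Ha_n$ and $H\delta_n$. It takes $\im\iota_n$ isomorphically onto the first summand. By \eqref{ses} it also induces an isomorphism $HX_n/\im\iota_n\to K_n$. So it is bijective. By induction each $F_n\to F_n'$ is bijective, and hence so is $K_0\oplus HU\to HV$. This proves (K$'$).

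For the last assertion, the splitting condition implies that $B$ is $k$-split, by Proposition~\ref{bimod}. Conversely, if $B=\bigoplus U_i\otimes_kV_i$, then $\alpha\otimes_\Lambda B=\bigoplus(\alpha\otimes_\Lambda U_i)\otimes_kV_i$ is split for every $\alpha$, because every linear map of vector spaces is split.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{D}]
(1) Take the compact object $T=R$. Then $H=H^0$, $\Lambda=R^0$ and $B=R^1$. For an $R^0$-module $M$, the dg module $M\otimes_{R^0}R$ with zero differential has zeroth cohomology $M$. So $H$ is dense, and Theorem~\ref{Cthm} applies.

(2) Put $T=\Gamma/\fa$. Identify $\md\Lambda$ with the category of finite-dimensional $\Gamma$-modules annihilated by $\fa$. On this subcategory $H$ is isomorphic to the identity, so $H$ is dense.

Apply $\Hom_\Gamma(-,T)$ to $0\to\fa\to\Gamma\to T\to0$. The restriction map $\Hom_\Gamma(\Gamma,T)\to\Hom_\Gamma(\fa,T)$ is zero, so
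\[
B\cong\Hom_\Gamma(\fa,T)=\Hom_\Lambda(\fa/\fa^2,\Lambda)=:B' .
\]
This is an isomorphism of bimodules, where $(\lambda\phi\mu)(a)=\lambda\phi(\mu a)$. Thus the stated condition is necessary by Theorem~\ref{B}.

Conversely, suppose that $B'$ is $k$-split. Then every $J(f)$ is split, and it remains to prove (K). The sequence $0\to\fa/\fa^2\to\Gamma/\fa^2\to\Lambda\to0$ of $\Gamma$-$\Lambda$-bimodules splits as a sequence of right $\Lambda$-modules. Applying $\Hom_\Lambda(-,\Lambda)$ gives an exact sequence of right $\Gamma$-modules
\[
0\longrightarrow T\longrightarrow N\longrightarrow B'\longrightarrow0,\qquad N=\Hom_\Lambda(\Gamma/\fa^2,\Lambda).
\]
Let $s\colon B'\to\Sigma T$ be its class in the derived category. An element of $N$ is annihilated by $\fa$ exactly when it vanishes on $\fa/\fa^2$, that is, when it lies in $T$. So $HT\to HN$ is bijective, and $Hs\colon HB'\to B$ is injective. Both sides have the same dimension, so $s\in\W$.

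Since $H$ is full on $\md\Lambda$ and $\Sigma T\cong B'$ in $\cL$, the map \eqref{onto} is surjective for all $Z\in\md\Lambda$ and $T_1\in\add T$. Take $Z=K_f$ and lift a retraction $H\Sigma T_1\to K_f$ to $\cL$. Lemma~\ref{Kforms} gives (K), and Theorem~\ref{A} applies.
\end{proof}

\begin{example}\label{monomial}
Let $k$ be algebraically closed. Let $\Gamma$ be a finite-dimensional quotient of a path algebra by an ideal generated by paths of length two, for instance a gentle algebra. Choose any set of arrows. Let $\fa$ be the ideal they generate, and let $\Lambda$ be spanned by the paths that avoid them.

The nonzero paths containing exactly one occurrence of a chosen arrow form a basis of $\fa/\fa^2$. A path $p\alpha q$ is nonzero if and only if $p\alpha$ and $\alpha q$ are nonzero. Therefore $\fa/\fa^2\cong\bigoplus_\alpha\Lambda\alpha\otimes_k\alpha\Lambda$, where $\alpha$ runs over the chosen arrows, and
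\[
B\cong\bigoplus_\alpha\Hom_\Lambda(\alpha\Lambda,\Lambda)\otimes_k\Hom_k(\Lambda\alpha,k).
\]
So $\Hom(\Gamma/\fa,-)\colon D^b(\md\Gamma)\to\md\Lambda$ is always a localisation. If $\Gamma$ is a path algebra and $\fa\ne0$, then each $\alpha\Lambda$ is a nonzero projective module. In that case $B\neq0$, so $\Gamma/\fa$ is not rigid.

Similarly, let $\Lambda$ be any nonzero finite-dimensional algebra, and take $\fa=\Lambda\otimes_k\Lambda$ with $\fa^2=0$. Then $B\cong\Lambda\otimes_k\Hom_k(\Lambda,k)$ is nonzero and $k$-split. So every such $\Lambda$ occurs for a non-rigid object $T$ for which $H$ is a localisation.
\end{example}

\section{Independence of the conditions}\label{indep}

The first two examples lie in the bounded derived category of the path algebra $kA_2$. Its indecomposable objects can be labelled $Y_i$, $i\in\mathbb Z$, so that $\Sigma Y_i\cong Y_{i+3}$, and so that $\Hom(Y_i,Y_j)$ is $k$ for $j\in\{i,i+1\}$ and zero otherwise.

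\begin{example}[Only (i) fails]
Let $T=Y_0\oplus Y_1\oplus Y_2$. Then $B=\Hom(Y_2,Y_3)$ is one-dimensional. So (ii) holds, and (iii) holds by Corollary~\ref{auto}. The nonzero modules $HY_i$ are $HY_0,\dots,HY_3$, of dimensions $1,2,2,1$. As $\Lambda$ has three one-dimensional simple modules, $H$ is not dense.
\end{example}

\begin{example}[Only (ii) fails]\label{ex2}
Let $T=Y_0\oplus Y_1\oplus Y_3\oplus Y_4$. Then $\Lambda\cong kA_2\times kA_2$, and $HY_0,\dots,HY_5$ are its six indecomposable modules. The functor $H$ is full and dense. The right module $B=HY_3\oplus HY_4$ is projective, so (iii) holds. For a nonzero $f\colon Y_0\to Y_1$, the morphism $J(f)\colon HY_3\to HY_4$ is a non-split monomorphism. So (ii) fails.
\end{example}

The last example also shows that coproducts are essential in Theorem~\ref{Cthm}.

\begin{proposition}[Only (iii) fails]
Let $k$ be algebraically closed, and consider the dg algebra
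\[
R=k\langle x,y_1,y_2\rangle/(x^2,\ y_1x,\ y_2x),\qquad \deg x=0,\quad\deg y_i=1,
\]
with zero differential. The category $\per R$ of perfect dg modules is Hom-finite and Krull--Schmidt, and $T=R$ satisfies \textup{(i)} and \textup{(ii)}. The functor $H^0\colon\per R\to\md R^0$ is not a localisation, whereas $H^0\colon D(R)\to\Md R^0$ is a localisation.
\end{proposition}

\begin{proof}
Let $F=k\langle y_1,y_2\rangle$, and let $\fm$ be the ideal of $R$ generated by $x,y_1,y_2$. Then $R=F\oplus xF$ is free of rank two as a right $F$-module, and $\fm x=0$.

\emph{The category.} Call a dg $R$-module \emph{finite free} if its underlying graded module is free of finite rank. The algebra $R$ is non-negatively graded, each $R^n$ is finite-dimensional, and $R^0$ is local. So finitely generated graded projective modules are free. It follows that the finite free dg modules, with chain maps of degree zero, form a Hom-finite category with split idempotents. This category is Krull--Schmidt, and hence so is its homotopy category. The thick subcategory generated by $R$ in the homotopy category is $\per R$. Thus $\per R$ is Hom-finite and Krull--Schmidt, and its objects are represented by finite free dg modules.

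\emph{Conditions \textup{(i)} and \textup{(ii)}.} We have $\Lambda=R^0=k[x]/(x^2)$. The bimodule $B=R^1$ has basis $y_1,y_2,xy_1,xy_2$, and $x$ annihilates it on the right. So $B\cong\Lambda^2\otimes_kk$ is $k$-split. The assertion about $D(R)$ follows from Theorem~\ref{D}(1).

Let $f\colon R\to R$ be left multiplication by $x$, and let $X$ be its cone. Since $R^{-1}=0$, we have $H^0(\Sigma^{-1}X)\cong x\Lambda\cong k$. Every finite-dimensional $\Lambda$-module is a direct sum of copies of $\Lambda$ and $k$, so (i) holds.

\emph{The morphism $f$ does not satisfy \textup{(K)}.} Here $J(Y)=H^0(Y)R^1\subseteq H^1(Y)$, and $K_f$ has basis $xy_1,xy_2$. Suppose that $t\colon R\to Y$ is as in (K). Then $Y$ is a finite free dg module with a class $\zeta\in H^0(Y)$ such that
\begin{equation}\label{bad}
\zeta x\ne0\qquad\text{and}\qquad\dim_kH^0(Y)R^1=2 .
\end{equation}
Among all finite free dg modules having such a class, choose $Y$ of least rank.

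We claim that $dY\subseteq Y\fm$. Otherwise there is a homogeneous $e$ with $de\notin Y\fm$. Then also $e\notin Y\fm$. As $e$ and $de$ have different degrees, they extend to a homogeneous $R$-basis of $Y$. They generate an acyclic dg submodule. The quotient by it is finite free, has smaller rank, and has the same cohomology as a graded $R$-module. This contradicts the choice of $Y$.

Write $Y=P\otimes_kR=(P\otimes F)\oplus(P\otimes xF)$, with $P$ a finite-dimensional graded vector space. Since $dY\subseteq Y\fm$ and $\fm x=0$, every element of $P\otimes xF$ is a cycle. Put
\[
m=\dim(P\otimes F)^0=\dim(P\otimes xF)^0=\sum_{n\ge0}2^n\dim P^{-n}.
\]
Then $\dim Y^0=2m$. A cycle representing $\zeta$ does not lie in $P\otimes xF$, because $\zeta x\neq0$. Hence $m\ge1$, the cycles in $Y^0$ form a space of dimension at least $m+1$, and
\[
\dim d(Y^0)\le m-1 .
\]
Since $P\otimes xF$ is free over $F$, the space $(P\otimes xF)^0y_1+(P\otimes xF)^0y_2$ has dimension $2m$. Its image in $H^1(Y)$ lies in $H^0(Y)R^1$. Therefore
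\[
2=\dim H^0(Y)R^1\ \ge\ 2m-(m-1)=m+1 ,
\]
and so $m=1$.

It follows that $d(Y^0)=0$ and that $P^0$ is spanned by a single element $e$. Then $e$ is a cycle, and $Y^1$ contains no nonzero boundaries. So the four-dimensional space $eR^1$ embeds in $H^0(Y)R^1$, contradicting \eqref{bad}.

Thus (K) fails, and $H^0\colon\per R\to\md R^0$ is not a localisation by Theorem~\ref{A}. Since (i) and (ii) hold, the criterion of Theorem~\ref{B} shows that (iii) fails.
\end{proof}

\end{document}
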